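\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{{\boldsymbol A}}
\newcommand{\B}{{\boldsymbol B}}
\newcommand{\C}{{\boldsymbol C}}
\newcommand{\D}{{\boldsymbol D}}
\newcommand{\E}{{\boldsymbol E}}
\newcommand{\bL}{{\boldsymbol L}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\cH}{\mathsf{H}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sg}{Sg}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}
\renewcommand{\ngeq}{\ngeqslant}
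\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title[Hereditary Epimorphism-Surjectivity]{Hereditary Epimorphism-Surjectivity in Varieties of Subidempotent Residuated Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Epimorphism, residuated lattice, Brouwerian algebra, Heyting algebra, Esakia space, Beth definability.}
\subjclass[2020]{Primary: 03B47, 03G25, 06D20. Secondary: 03B55, 06F05.}

\begin{document}

\begin{abstract}
Moraschini, Raftery and Wannenburg proved that epimorphisms are surjective in a variety of subidempotent commutative residuated lattices (with or without involution or bounds) if its finitely subdirectly irreducible members are negatively generated and have finite depth. We replace finite depth by a condition that is necessary and sufficient for epimorphisms to be surjective in every subvariety: for some $n$, the negative cones omit the \emph{braids} of length $n$ and the $n$th \emph{ladder}. The equivalence holds for \emph{tame} varieties, which include those of finite depth and all varieties of Brouwerian or Heyting algebras. In particular, it identifies the intermediate logics all of whose axiomatic extensions have the infinite Beth property. Tameness cannot be dropped, even when the negative cones are subdirect products of chains.
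\end{abstract}

\maketitle

\section{Introduction}

A variety is said to have the \emph{ES property} if its only epimorphisms are its surjective homomorphisms. When the variety algebraizes a logic, this means that all implicit definitions in the logic can be made explicit, i.e., that the logic has the \emph{infinite Beth property} \cite{BH06}. Either property can be lost on passing to a subvariety, or to an axiomatic extension. We say that a variety has the \emph{hereditary ES property} if all of its subvarieties have the ES property.

This paper concerns subidempotent commutative residuated lattices, possibly with an involution or bounds, briefly \emph{S[I]RLs}. Heyting algebras, Brouwerian algebras and De Morgan monoids are examples. The elements below the neutral element of an S[I]RL form a Brouwerian algebra, its \emph{negative cone}.

G.~Bezhanishvili, Moraschini and Raftery \cite{BMR17} proved that varieties of Heyting or Brouwerian algebras of finite depth have the ES property, and they found a locally finite variety without it. Moraschini, Raftery and Wannenburg \cite{MRW} extended the positive result to every variety of S[I]RLs whose finitely subdirectly irreducible (FSI) members have finite depth and are generated by their negative cones. These hypotheses pass to subvarieties, so their real conclusion is the hereditary ES property. Finite depth is not necessary for that conclusion. Moraschini and Wannenburg \cite{MW} determined which subvarieties of the Kuznetsov--Ger\v{c}iu variety (a variety of Heyting algebras of width two) have the ES property, and Wannenburg and Raftery \cite{WR} established it for all varieties of negatively generated semilinear De Morgan monoids. Both results supply examples of infinite depth, under a strong restriction on width.

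Our main result, Theorem~\ref{thm:main}, restricts neither depth nor width. It gives the exact condition that should replace finite depth: \emph{a tame variety of S[I]RLs with negatively generated FSI members has the hereditary ES property iff its negative cones omit all sufficiently long braids and all sufficiently large ladders}. Braids and ladders are explicit finite posets (Section~\ref{sec:conf}). Tameness (Definition~\ref{def:tame}) is automatic in finite depth, so the theorem of \cite{MRW} is a special case. It is also automatic for Brouwerian and Heyting algebras, where we obtain a complete classification: there is a chain $\cH_1\subseteq\cH_2\subseteq\cdots$ of finitely based varieties whose subvarieties are exactly the varieties with the hereditary ES property. Some braids already occur in the counter-examples of \cite{BMR17,MW}. Ladders are an independent obstruction, which arises only when width is unbounded.

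One would like to dispense with tameness, but Theorem~\ref{thm:sharp} shows that this is impossible. Without it, no condition on the variety of negative cones weaker than finite depth suffices. We do not attempt to classify the varieties that have the ES property non-hereditarily.

\medskip

\noindent{\bf Notation.}
In a poset, $\up Y$ and $\dn Y$ are the up-set and down-set generated by $Y$, and $\max Y$ is the set of maximal elements of $Y$. A \emph{p-morphism} is an isotone map $f$ such that $f[\up x]=\up f(x)$ for all $x$. An algebra $\A$ has universe $A$, and $\Sg Y$ is the subalgebra generated by $Y\subseteq A$. We use the class operators $\mathbb{H},\mathbb{S},\mathbb{P}_{\mathbb U},\V$ as usual, and $\K_{FSI}$ is the class of FSI members of $\K$.

\section{Epimorphisms and Negative Cones}

An \emph{SRL} $\langle A;\wedge,\vee,\cdot,\to,e\rangle$ consists of a lattice and a commutative monoid, such that $xy\leq z\Leftrightarrow x\leq y\to z$, and $x^2=x$ whenever $x\leq e$. An \emph{SIRL} has, in addition, an operation $\neg$ with $\neg\neg x=x$ and $x\to\neg y=y\to\neg x$. Throughout, the term \emph{S[I]RL} also allows a constant for a least element. A \emph{Brouwerian algebra} is an SRL with greatest element $e$, and a \emph{Heyting algebra} is a bounded one.

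The \emph{negative cone} $\A^-$ of an S[I]RL $\A$ is the Brouwerian algebra on $\{a\in A:a\leq e\}$ with residual $a\to^-b=(a\to b)\wedge e$. If $A^-$ generates $\A$, then $\A$ is \emph{negatively generated}. The following facts can be found in \cite[Sections~3--5]{MRW}. The congruences of $\A$ correspond bijectively to the filters $F$ of $\A^-$; we write $\A/F$ for the quotient. We have $(\A/F)^-\cong\A^-/F$, and the restriction of the congruence to a subalgebra $\B$ corresponds to $F\cap B$. The algebra $\A/F$ is FSI iff $F$ is prime, where the improper filter counts as prime. It follows that, for a variety $\K$ of S[I]RLs, the algebras embeddable in negative cones of members of $\K$ form a variety, which we call $\K^-$.

Varieties of S[I]RLs are arithmetical, and their FSI members form universal classes. In particular, \emph{J\'onsson's Theorem} applies: $\V(\mathsf{M})_{FSI}\subseteq\mathbb{HSP}_{\mathbb U}(\mathsf M)$ \cite{Jon67}. A subalgebra $\B$ of $\A\in\K$ is \emph{$\K$-epic} if any two homomorphisms from $\A$ to a member of $\K$ that agree on $B$ are equal. The next result is an instance of \cite[Theorem~6.8]{Cam18}.

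\begin{theorem}[Campercholi]\label{thm:cam}
A variety $\K$ of S[I]RLs has the ES property iff no FSI member of\/ $\K$ has a proper $\K$-epic subalgebra.
\end{theorem}

\section{Duality and Depth}

We use Esakia duality \cite{Esa19} in its Brouwerian form; see \cite[Section~3]{BMR17}. The \emph{spectrum} $X$ of a Brouwerian algebra $\D$ is its space of prime filters, ordered by inclusion. Its greatest point $m$ is the improper filter. The spectrum of an S[I]RL is that of its negative cone. Homomorphisms are dual to continuous p-morphisms, and the spectrum of $\D/F$ is $\{x\in X:F\subseteq x\}$.

For $a\in D$, let $[a]=\{x\in X:a\notin x\}$. These sets, which we call \emph{zones}, are exactly the clopen down-sets that omit $m$. We have
\[
[e]=\emptyset,\quad [a\wedge b]=[a]\cup[b],\quad [a\vee b]=[a]\cap[b],\quad [a\to b]=\dn([b]\setminus[a]).
\]
Thus, $a\to b=b$ iff $[a]\cap\max[b]=\emptyset$. We write $T\ll P$ if $T\subseteq P$ and $T\cap\max P=\emptyset$. The following facts are standard.
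\begin{itemize}
\item[(E1)] If $Y$ is closed, then so are $\up Y$ and $\dn Y$, and each point of $Y$ lies between a minimal and a maximal point of $Y$. If $Y$ is clopen, then $\dn Y$ is clopen and $\max Y$ is closed.
\item[(E2)] A closed down-set that omits $m$ and is disjoint from a closed up-set $Y$ is contained in a zone that is disjoint from $Y$.
\item[(E3)] If $\C$ is a subalgebra of $\D$, then $x\mapsto x\cap C$ is a continuous p-morphism onto the spectrum of $\C$. It is injective only if $C=D$.
\end{itemize}
In the situation of (E3), we write $x\sim_C y$ if $x\cap C=y\cap C$. The classes of $\sim_C$ are closed and convex. A \emph{$C$-pair} is an ordered pair of distinct $\sim_C$-equivalent points, and $\Sigma(C)$ is the set of points occurring in $C$-pairs.

If $b$ belongs to the zone $O=[o]$, then the \emph{segment} $\D(b,O)$ is the subalgebra $\{a/b:o\leq a\}$ of $\D/b$. Its spectrum is $\up b\cap O$, with a greatest point adjoined.

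The \emph{depth} of $x\in X$ is the supremum of the numbers $n$ for which there is a chain $x=x_0<\dots<x_n=m$. The depth of an algebra is the supremum of the depths of the points of its spectrum. The algebras of depth at most $d$ form a variety, and if each FSI member of a variety has finite depth, then these depths are bounded \cite[Section~7]{MRW}. For an S[I]RL $\A$, let $\Delta_d(\A)$ be the least filter $F$ of $\A^-$ such that $\A/F$ has depth at most $d$. The prime filters containing $\Delta_d(\A)$ are exactly those of depth at most $d$.

\begin{definition}\label{def:tame}
A variety $\K$ of S[I]RLs is \emph{tame} if there is an integer $d\geq1$ such that, for every $\A\in\K_{FSI}$,
\begin{itemize}
\item[(T1)] the smallest subalgebra of $\A$ has depth at most $d$;
\item[(T2)] if $\B$ is a subalgebra of $\A$ and $Y\subseteq\Delta_d(\A)$, then the negative cone of $\Sg(B\cup Y)$ is generated by $B^-\cup Y$ as a Brouwerian algebra.
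\end{itemize}
\end{definition}

Tameness passes to subvarieties. A variety of depth at most $d$ is tame, because $\Delta_d(\A)=\{e\}$ in its members. Every variety of Brouwerian or Heyting algebras is tame, with $d=1$.

\section{Braids, Ladders and Weaves}\label{sec:conf}

We say that a spectrum $X$ \emph{contains} a poset $F$ if $F$ is order-embeddable in $X\setminus\{m\}$. Let $\T_n$ be the tree of binary words of length at most $n$, with the prefix order.

\begin{definition}
Let $n\geq1$ and $\eps=\eps_1\dots\eps_{n-1}\in\{0,1\}^{n-1}$. The \emph{braid} $W_\eps$, of \emph{length} $n$, has a least point $0$, a greatest point $m$, and \emph{levels} $\{s_i,t_i\}$ for $1\leq i\leq n$. Its order is generated by
\[
s_i<s_{i+1},\qquad s_i<t_{i+1},\qquad t_i<s_{i+1},\qquad\text{and}\quad t_i<t_{i+1}\ \text{ when }\eps_i=1.
\]
The Brouwerian algebra of non-empty up-sets of $W_\eps$ is a \emph{braid algebra}.
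\end{definition}

The only incomparable pairs in $W_\eps$ are the levels and the pairs $\{t_i,t_{i+1}\}$ with $\eps_i=0$. If $\delta$ is a (contiguous) subword of $\eps$, then $W_\delta$ is a p-morphic image of a principal up-set of $W_\eps$. So, the set of words whose braid algebras lie in a given variety is closed under subwords.

\begin{definition}
For $n\geq1$, the \emph{ladder} $\Lambda_{0,n}$ is a single point. The ladder $\Lambda_{k+1,n}$ consists of a chain $v_1<\dots<v_n$ and copies $L_1<\dots<L_n$ of $\Lambda_{k,n}$, called \emph{blocks}, stacked one above the other. The point $v_i$ is below all of $L_j$ if $i\leq j$, and is incomparable with all of $L_j$ if $i>j$. We put $\Lambda_n=\Lambda_{n,n}$.
\end{definition}

Ladders have least and greatest elements, and $\Lambda_{k,n}$ embeds in $\Lambda_{k',n'}$ when $k\leq k'$ and $n\leq n'$.

Pairs of points are ordered coordinatewise. An \emph{interpolant} for pairs $q\leq q'$ is a point $c$ with $q\leq(c,c)\leq q'$.

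\begin{definition}
A \emph{weave} in a spectrum is an increasing sequence of pairs $q_i=(x_i,y_i)$, indexed by an interval of integers, such that $x_i$ and $y_i$ are incomparable and, for $i<j$, the pairs $q_i,q_j$ have an interpolant iff $j\geq i+2$. Its \emph{length} is the number of pairs.
\end{definition}

\begin{definition}
For a poset $F$, an \emph{$F$-system} in a Brouwerian algebra $\D$ is a family $(a_p:p\in F)$ of elements other than $e$ such that
\begin{equation}\label{eq:system}
a_q\to a_p=e\ \text{ if }p\leq q,\qquad a_q\to a_p=a_p\ \text{ if }p\nleq q.
\end{equation}
\end{definition}

For $Z_p=[a_p]$, these equations say that $Z_p\subseteq Z_q$ if $p\leq q$, while $Z_q\cap\max Z_p=\emptyset$ otherwise. Hence any family satisfying (\ref{eq:system}) has an \emph{associated p-morphism} from $\bigcup_p\max Z_p$ into $F$, which sends $\max Z_p$ to $p$. The next lemma is a form of the theory of subframe formulas of Fine and Zakharyaschev; see \cite[Chapters~9,\,11]{CZ97}.

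\begin{lemma}\label{lem:system}
Let $F$ be a finite poset, and $\D$ a Brouwerian algebra with spectrum $X$.
\begin{enumerate}
\item $\D$ has an $F$-system iff $F$ is a p-morphic image of a subposet of $X\setminus\{m\}$. If $F$ is a tree, this happens iff $X$ contains $F$.
\item If $F$ has a least element, then the Brouwerian algebras with no $F$-system form a variety, defined by one identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The associated p-morphism of a system is onto. Conversely, let $f\colon M\to F$ be a surjective p-morphism, where $M\subseteq X\setminus\{m\}$. We may take $M$ to be finite, by choosing one pre-image of each point and closing under witnesses for the p-morphism condition. By (E2), each $u\in M$ has a clopen neighbourhood $N'_u$, omitting $m$, such that $N'_u\cap\dn N'_v=\emptyset$ whenever $u\nleq v$. Working downward in $M$, put $N_u=N'_u\cap\bigcap_{v>u}\dn N_v$. The zones $Z_p=\bigcup_{f(u)=p}\dn N_u$ form an $F$-system. If $F$ is a tree, then it can be lifted along $f$, from the root upward, to a copy of $F$ in $M$.

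(ii) Let $r$ be the meet of the terms $s\leftrightarrow t$, where $s=t$ ranges over the equations (\ref{eq:system}), and let $0$ be the least element of $F$. An $F$-system refutes the identity $r\leq a_0$. Conversely, if this identity fails in $\D$, then the quotient by the filter generated by the value of $r$ has an $F$-system. By (i), so does $\D$.
\end{proof}

\section{Plaits}

In this section, we show how trees and weaves give rise to braid algebras. Let $X$ be the spectrum of a Brouwerian algebra $\D$.

A \emph{fork} is a pair $\{P,Q\}$ of intersecting zones, neither of which contains a maximal point of the other. The \emph{splitting} of a zone $S$ along a zone $O$ consists of
\[
P=\dn(\max S\setminus O)=\dn(S\setminus O)\quad\text{and}\quad Q=\dn(\max S\cap O)=\dn(S\setminus P).
\]
These are zones with union $S$, and $P\cap Q\subseteq O\setminus\max S$. They form a fork if they intersect. Moreover,
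\begin{equation}\label{eq:split}
\parbox{0.85\textwidth}{if $Y,Y'$ are closed up-sets with $Y\cap Y'\cap S=\emptyset$, then some splitting $\{P,Q\}$ of $S$ has $Y\cap S\subseteq P\setminus Q$ and $Y'\cap S\subseteq Q\setminus P$.}
\end{equation}
Indeed, it suffices to split along a zone that contains $\dn(Y'\cap S)$ and is disjoint from $Y$.

\begin{definition}
A \emph{plait} of length $n\geq0$ consists of a non-empty zone $S_0$ and forks $\Phi_1,\dots,\Phi_n$, with respective intersections $S_1,\dots,S_n$, subject to the following demand, in which $S_{-1}=X$ and $\Phi_0=\{X\}$. For $1\leq i\leq n$, either
\begin{itemize}
\item[(a)] the union of $\Phi_i$ is $S_{i-1}$, or
\item[(b)] $\Phi_i=\{S_{i-1},T\}$, where $T\ll P\subseteq S_{i-2}$ for some $P\in\Phi_{i-1}$.
\end{itemize}
We call $S_n$ the \emph{bottom} of the plait. An \emph{extension} of a plait is obtained by appending zero or more forks.
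\end{definition}

The sets $S_i$ decrease. For $0\leq l\leq n$, each point of $S_{l-1}$ lies in some $P\in\Phi_l$ with $P\subseteq S_{l-1}$ and $\max P\subseteq\max S_{l-1}$.

\begin{lemma}\label{lem:plait}
If $X$ has a plait of length $n\geq1$, then a braid algebra of length $n$ embeds in $\D$.
\end{lemma}

\begin{proof}
Write $\Phi_i=\{P_i,Q_i\}$, so that $P_i\subseteq S_{i-1}$ and, if $\Phi_{i+1}$ has type (b), then $Q_{i+1}\ll P_i$. For $i\geq2$, let $\eps_{n+1-i}=1$ iff $\Phi_i$ has type (a). For the points of $W_\eps$, put
\[
Z(s_{n+1-i})=P_i,\quad Z(t_{n+1-i})=Q_i,\quad Z(0)=S_n,\quad Z(m)=X.
\]
Inspection of the generating relations shows that $Z(q)\ll Z(p)$ whenever $q<p$.

Suppose that $w\in Z(p)\cap Z(q)$, where $p,q$ are incomparable. The two zones are $P_i,Q_i$, or they are $Q_{i-1},Q_i$ with $\Phi_i$ of type (b). In either case $w\in S_i$. Now $S_i$ is $Z(0)$ if $i=n$, and otherwise it is $P_{i+1}\cup Q_{i+1}$ or $P_{i+1}$, according to the type of $\Phi_{i+1}$. Hence $w\in Z(r)$ for some $r\leq p,q$.

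So, for each $w\in X$, there is a least $p=f(w)$ with $w\in Z(p)$. As $f^{-1}[\dn p]=Z(p)$, the map $f$ is isotone and continuous. It sends $\max Z(p)$ to $p$, so it is a p-morphism onto $W_\eps$.
\end{proof}

\begin{lemma}\label{lem:tree}
If $X$ contains $\T_n$, then it has a plait of length $n$.
\end{lemma}

\begin{proof}
Let $(x_\sigma)$ be the copy of $\T_n$. By (E2), some zone $S_0$ contains every $x_\sigma$ and is disjoint from $\up x_\sigma\cap\up x_\tau$ whenever $\sigma,\tau$ are incomparable. Suppose that $k<n$ and $S_k$ contains the points $x_\sigma$ with $|\sigma|=n-k$. Apply (\ref{eq:split}) to $S_k$ and the sets $\bigcup\up x_{\sigma0}$ and $\bigcup\up x_{\sigma1}$, where $|\sigma|=n-k-1$. This gives a fork $\Phi_{k+1}$ whose intersection contains all such $x_\sigma$.
\end{proof}

\begin{proposition}\label{prop:weave}
Let $\cL$ be a variety of Brouwerian algebras whose spectra have weaves of every finite length. Then $\cL$ contains braid algebras of every length.
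\end{proposition}

\begin{proof}
By the Prime Filter Theorem, incomparable pairs $(x,y)\leq(x',y')$ lack an interpolant iff $a\wedge b\leq a'\vee b'$ for some $a\in x$, $b\in y$, $a'\notin x'$ and $b'\notin y'$. So weaves can be described by first order sentences, using predicates for the coordinates and the interpolants. By compactness, some member of $\cL$ has a weave $(q_i:i\in\mathbb Z)$ in its spectrum.

Let $c_j$ be an interpolant for $q_{2j-1},q_{2j+1}$, so $c_j<c_{j+1}$. Then
\begin{equation}\label{eq:nocut}
\parbox{0.85\textwidth}{each $r$ with $c_j\leq r\leq c_{j+1}$ is incomparable with some $w$ such that $c_{j-1}\leq w\leq c_{j+2}$.}
\end{equation}
Otherwise, for $2j-1\leq i\leq 2j+3$, the point $r$ would be above both coordinates of $q_i$ or below both, and so it would interpolate two consecutive pairs.

Pass to the quotient by the prime filter $\bigcap_jc_j$, and call its spectrum $X$. Then (\ref{eq:nocut}) persists, any two non-empty zones intersect, and \emph{every non-empty zone contains $c_j$ for all sufficiently small $j$}. By Lemma~\ref{lem:plait}, it is enough to find arbitrarily long plaits in $X$.

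\begin{claim}\label{cl:attach}
Let $\gamma$ be a plait of length at least $l\geq0$, let $O$ be a zone, and let $Y\subseteq X$. Suppose that $O\cap Y$ meets $S_{l-1}$ but not $S_l$. Then some plait has its bottom inside $O\setminus Y$ and agrees with $\gamma$ as far as $\Phi_{l-1}$. If $O\cap Y\cap S_{l-1}\not\subseteq\max S_{l-1}$ (as is the case when $l=0$), it can be chosen to agree with $\gamma$ as far as $\Phi_l$ and $S_l$.
\end{claim}

If $S_l\subseteq O$, we just truncate $\gamma$. Assume that $S_l\not\subseteq O$.

Suppose that some $w\in O\cap Y\cap S_{l-1}$ is not maximal in $S_{l-1}$. Then $w\in P\setminus\max P$ for some $P\in\Phi_l$ with $P\subseteq S_{l-1}$, and $w\notin S_l$. Choose a clopen neighbourhood $N\subseteq O\cap P$ of $w$, disjoint from $S_l\cup\max P$. Let $T=\dn N$. Then $T\subseteq O$ and $T\ll P$, and $S_l\cap\max T=\emptyset$. If $T\cap\max S_l=\emptyset$, take $\{S_l,T\}$ as a new last fork $\Phi_{l+1}$. Otherwise, take the splitting of $S_l$ along $T$, whose members are both non-empty. In either case the new bottom is inside $S_l\cap O$, so it misses $Y$.

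If $O\cap Y\cap S_{l-1}\subseteq\max S_{l-1}$, take the splitting of $S_{l-1}$ along $O$ as a new last fork $\Phi_l$. Its members are non-empty, and its intersection is inside $(O\cap S_{l-1})\setminus\max S_{l-1}$. This proves Claim~\ref{cl:attach}.

\begin{claim}\label{cl:step}
Let $\beta$ be a plait of length $k$, with $c_{j+3}\in S_{k-1}$. If some extension of $\beta$ has a bottom omitting $c_{j+1}$, then some extension of $\beta$ has a bottom omitting $c_j$.
\end{claim}

Let $S_\infty$ be the intersection of the bottoms of all extensions of $\beta$, and suppose that $c_j\in S_\infty$, while $c_{j+1}\notin S_\infty$. If $w\leq c_{j+2}$ and $w\notin S_\infty$, then $w$ is a non-maximal point of $S_{k-1}$, and $w\in S_{l-1}\setminus S_l$ for some extension $\gamma$ of $\beta$ and some $l\geq k$. So, whenever we apply Claim~\ref{cl:attach} to this $\gamma$ and $l$, with $w\in O\cap Y$, the result is an extension of $\beta$.

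Taking $Y=\{w\}$, we see that $S_\infty$ is inside every zone containing $w$. Thus,
\begin{equation}\label{eq:below}
\text{if $w\leq c_{j+2}$ and $w\notin S_\infty$, then $S_\infty\subseteq\dn w$.}
\end{equation}
In particular, $S_\infty\subseteq\dn c_{j+1}$. Choose $r\in\max S_\infty$ above $c_j$, and $w$ as in (\ref{eq:nocut}). By (\ref{eq:below}), $w\in S_\infty$. The closed up-set $Y=\up r\cap\up w$ contains $c_{j+1}$ and misses $S_\infty$. Let $v\leq c_{j+1}$ be minimal in $Y$, and choose $\gamma$ and $l$ with $v\in S_{l-1}\setminus S_l$. As $\dn v$ misses $\up(Y\cap S_l)$, some zone $O$ contains $v$ and misses $Y\cap S_l$. Claim~\ref{cl:attach} gives an extension of $\beta$ whose bottom $S$ misses $Y$. Now $r,w\in S$, so applying (\ref{eq:split}) to $\up r$ and $\up w$ gives a further extension whose bottom omits $r$. This contradiction proves Claim~\ref{cl:step}.

Call a plait \emph{deep} if, for every $j$, it has an extension whose bottom omits $c_j$. By induction, a plait satisfying the hypotheses of Claim~\ref{cl:step} is deep. Hence any zone containing $c_0$ but not $c_1$ is a deep plait of length $0$. Let $\beta$ be deep, of length $k$. Choose $j$ with $c_{j+3}\in S_k$, and an extension whose bottom omits $c_{j+1}$. This extension is longer than $\beta$, and its truncation to length $k+1$ satisfies the hypotheses of Claim~\ref{cl:step}. So there are deep plaits of every length.
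\end{proof}

\section{The ES Property}

Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $\K$ be a tame variety of S[I]RLs whose FSI members are negatively generated. Then the following conditions are equivalent.
\begin{enumerate}
\item Epimorphisms are surjective in every subvariety of\/ $\K$.
\item For some $n$, no member of\/ $\K^-$ is a braid algebra of length $n$ or has a $\Lambda_n$-system.
\item For some $n$, no spectrum of a member of\/ $\K$ contains $\T_n$, or $\Lambda_n$, or a weave of length $n$.
\end{enumerate}
\end{theorem}

That (ii) implies (iii) follows from Lemmas~\ref{lem:system}, \ref{lem:plait} and~\ref{lem:tree} and Proposition~\ref{prop:weave}. We prove here that (iii) implies (i), and in Section~\ref{sec:fail} that (i) implies (ii).

Call a subalgebra $\C$ of a Brouwerian algebra \emph{nested} if, for each $x\in\Sigma(C)$, both points of some $C$-pair lie in $\up x$. In that case $m\notin\Sigma(C)$. The next lemma is related to the retraction arguments of \cite[Section~8]{MRW} and \cite[Section~3]{CKM}.

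\begin{lemma}\label{lem:nested}
If\/ $\B$ is a $\K$-epic subalgebra of a negatively generated algebra $\A\in\K$, then $\B^-$ is nested in $\A^-$.
\end{lemma}

\begin{proof}
Suppose that $x\cap B=y\cap B$ and that $\up x$ has no $B^-$-pair. By (E3), $\B^-$ maps onto $\A^-/x$. This cone generates $\A/x$, so $\B$ maps onto $\A/x$. The composite
\[
\A\longrightarrow\A/x\cong\B/(x\cap B)=\B/(y\cap B)\longrightarrow\A/y
\]
agrees on $B$ with the canonical map $\A\to\A/y$, so the two maps are equal. Comparing their kernels, we get $x=y$.
\end{proof}

Now assume (iii). As the hypotheses pass to subvarieties, it suffices to show that $\K$ has the ES property. Suppose not. By Theorem~\ref{thm:cam}, some $\A\in\K_{FSI}$ has a proper $\K$-epic subalgebra $\B$. Then $B^-\neq A^-$, so $\Sigma(B^-)\neq\emptyset$. Let $X$ be the spectrum of $\A$. Until the end of this section, $\C$ and $\C'$ range over the subalgebras of $\A^-$ that contain $B^-$.

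\begin{claim}\label{cl:nested}
Every $\C$ is nested in $\A^-$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:nested}, each point of $\Sigma(B^-)$ lies strictly below another, so none has finite depth. (This already proves the theorem of \cite{MRW}.) Let $\Delta=\Delta_d(\A)$, with $d$ as in Definition~\ref{def:tame}. By (E3), $\B^-$ maps onto $\A^-/\Delta$.

Let $c\in C$, and compute in $\A^-$. There exists $b\in B^-$ such that the element $\delta=b\leftrightarrow c$ belongs to $C\cap\Delta$. Then
\[
c=(\delta\to b)\wedge((\delta\to c)\to c),
\]
and the second meetand belongs to $C\cap\Delta$, as it is above $\delta$. So $\C$ is generated by $B^-\cup(C\cap\Delta)$. By (T2), $\C$ is the negative cone of a subalgebra of $\A$ containing $B$. That subalgebra is $\K$-epic, so Lemma~\ref{lem:nested} applies.
\end{proof}

A set is \emph{directed} if any two of its points have an upper bound in it.

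\begin{claim}\label{cl:directed}
Let $\mathcal F$ be a non-empty family of non-empty subsets of $X\setminus\{m\}$. Suppose that, whenever $u\in Y\in\mathcal F$, there exists $Y'\in\mathcal F$ with $u\in Y'\subseteq Y\cap\up u$. Then there exists $Y\in\mathcal F$ such that every member of $\mathcal F$ contained in $Y$ is directed.
\end{claim}

\begin{proof}
If not, we can define $Y_\sigma\in\mathcal F$, with a least element $u_\sigma$, for every binary word $\sigma$. Given $Y_\sigma$, choose $Y\subseteq Y_\sigma$ in $\mathcal F$ and $u_{\sigma0},u_{\sigma1}\in Y$ with no upper bound in $Y$. Then choose $Y_{\sigma i}\in\mathcal F$ with $u_{\sigma i}\in Y_{\sigma i}\subseteq Y\cap\up u_{\sigma i}$. No point of $Y_{\sigma0}$ is comparable with a point of $Y_{\sigma1}$. So the points $u_\sigma$ form an infinite binary tree, contradicting (iii).
\end{proof}

Fix $\C$. A \emph{left move} leads from a $C$-pair $(x,y)$ to $(u,v)$, where $u\geq x$ and $u\ngeq y$, and $v$ is minimal in $\{v'\geq y:v'\sim_Cu\}$. Such a point $v$ exists for every such $u$, by (E1) and (E3), and $(u,v)$ is a $C$-pair. \emph{Right moves} are defined symmetrically. Let $E_p$ be the set of pairs reachable from $p$ in zero or more moves, and $V_p$ the set of their second coordinates. Call $p=(x,y)$ \emph{one-sided} if $V_p\cap\up x=\emptyset$. In that case every member of $E_p$ is one-sided.

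\begin{claim}\label{cl:onesided}
Every up-set $U$ that meets $\Sigma(C)$ contains both points of a one-sided $C$-pair.
\end{claim}

\begin{proof}
By Claim~\ref{cl:nested}, there are $C$-pairs in $U$. Suppose that none is one-sided. From any one of them, say $(x,y)$, we can reach $(u,v)$ with $v\geq x$ and then, by symmetry, $(u',v')$ with $u'\geq v$. The point $v$ interpolates $(x,y)$ and $(u',v')$. So there is an infinite sequence $p_0,p_1,\dots$, linked by moves, in which each pair has an interpolant with some later pair.

The \emph{witness} of a left move from $(x,y)$ to $(u,v)$ is the pair $(u,y)$, and similarly for right moves. Call the move \emph{idle} if the points of its witness are comparable. For a left move, this means that $x\leq u<y$, whence $v=y$. The next move must then be a left move, and it could have been made directly from $(x,y)$. An infinite run of idle left moves would keep the first coordinate strictly below a fixed second one, which precludes an interpolant. We may therefore eliminate all idle moves. The witnesses now form an increasing sequence $q_0,q_1,\dots$ of incomparable pairs, each of which has an interpolant with all sufficiently late ones.

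Consecutive witnesses have no interpolant. To see this, let the first belong to a left move from $(x,y)$ to $(u,v)$, and let $c$ be an interpolant, so $u,y\leq c$. As $u\ngeq y$, the next witness cannot have $u$ as its first coordinate. It is therefore $(u',v)$, with $u'\ngeq v$. Now $u\leq c\leq v$, so $c\sim_Cu$, and $c=v$ by minimality. But $c\leq u'$, a contradiction.

Let $i_0=0$, and let $i_{k+1}$ be the greatest $j>i_k$ such that $q_{i_k},q_j$ have no interpolant. The pairs $q_{i_k}$ form an infinite weave, contradicting (iii).
\end{proof}

Since $\Sigma(B^-)\neq\emptyset$, the next claim contradicts (iii), and so proves (i).

\begin{claim}\label{cl:ladder}
For all $k,n$ and $\C$, if an up-set $U$ meets $\Sigma(C)$, then $U\cap\Sigma(C)$ contains a copy of $\Lambda_{k,n}$.
\end{claim}

\begin{proof}
The case $k=0$ is trivial. Assume the claim for $k$. Apply Claim~\ref{cl:directed} to the non-empty sets $U'\cap\Sigma(C')$, where $C'\supseteq C$ and $U'\subseteq U$ is an up-set. After enlarging $\C$ and shrinking $U$, we may assume that all of these sets are directed. Choose a one-sided $C$-pair $p$ in $U$. Applying Claim~\ref{cl:directed} to $\{V_q:q\in E_p\}$, we may also assume that $V_p$ is directed. Write $p=(x,y)$, and let
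\[
C'=\{a\in A^-:\text{ for all }(u,v)\in E_p,\ a\in u\Leftrightarrow a\in v\}.
\]
This set contains $C$ and is closed under $\wedge$ and $\vee$. It is also closed under $\to^-$. Indeed, if $a,b\in C'$ and $(u,v)\in E_p$, with $a\to^-b\notin u$, then some $u'\geq u$ contains $a$ but not $b$. Either $u'\geq v$, or a move gives $v'\geq v$ with $(u',v')\in E_p$. In both cases $a\to^-b\notin v$, and the converse is symmetric. So $\C'$ is a subalgebra, and the directed set $\Sigma=U\cap\Sigma(C')$ contains $\{x\}\cup V_p$.

Let $z$ be the union of the filters in $V_p$. We show that
\begin{equation}\label{eq:z}
w\cap C'\subseteq z\ \text{ for all }w\in\Sigma(C').
\end{equation}
Suppose that $b\in(w\cap C')\setminus z$. Then $b$ lies in no coordinate of a member of $E_p$, so $a\wedge b\in C'$ for all $a\in A^-$. If $w'\sim_{C'}w$, then $b\in w'$, and so $w,w'$ contain the same elements $a$. Hence $w\notin\Sigma(C')$.

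It follows that no $w\in\Sigma(C')$ is an upper bound of $V_p$. Otherwise we could take $w$ to be maximal in its $\sim_{C'}$-class. Claim~\ref{cl:nested} would give $w'>w$ in $\Sigma(C')$, and then $w'\cap C'\subseteq z\subseteq w$, by (\ref{eq:z}). Thus $w'\sim_{C'}w$, contradicting maximality.

We now build the ladder, starting from $v_1=y$. Suppose that $v_1,\dots,v_i\in V_p$ and $L_1,\dots,L_{i-1}\subseteq\Sigma$ have been chosen. Take $w\in\Sigma$ above $x$ and all of these finitely many points. By the induction hypothesis, $\up w\cap\Sigma(C')$ contains a copy $L_i$ of $\Lambda_{k,n}$. No point of $L_i$ bounds the directed set $V_p$, so some $v_{i+1}>v_i$ in $V_p$ is below no point of $L_i$.

By construction, $v_i$ is below all of $L_j$ if $i\leq j$, and below none of $L_j$ otherwise. In particular, the blocks are disjoint. They lie in $\up x$, which misses $V_p$, so none of their points is below any $v_i$. After $n$ steps we have a copy of $\Lambda_{k+1,n}$ in $\Sigma\subseteq U\cap\Sigma(C)$.
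\end{proof}

\section{Non-surjective Epimorphisms}\label{sec:fail}

We first treat varieties of Brouwerian algebras. In the next proof, the case of the word $111\dots$ is the example of \cite[Section~6]{BMR17}, and the use of width to force epicness follows \cite{MW}.

\begin{proposition}\label{prop:braid}
If a variety $\cL$ of Brouwerian algebras contains braid algebras of every length, then some subvariety of\/ $\cL$ lacks the ES property.
\end{proposition}

\begin{proof}
By K\"onig's Lemma, there is an infinite word $\eps$ such that the braid algebras of all its prefixes lie in $\cL$. We may assume that $\eps=111\dots$ or that $\eps$ has infinitely many zeros. Define $W_\eps$ as before, with levels indexed by the positive integers. Its cofinite up-sets form a Brouwerian algebra $\D$, with spectrum $W_\eps$. This is the union of a chain of braid algebras from $\cL$, so $\D\in\cL$.

Define a continuous p-morphism $\pi$ from $W_\eps$ onto $\omega+1$ by
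\[
\pi(0)=0,\quad\pi(s_i)=i,\quad\pi(t_i)=i+\eps_i,\quad\pi(m)=\omega.
\]
It corresponds to a proper subalgebra of $\D$. Suppose that this is not $\V(\D)$-epic. Then there are p-morphisms $f,g\colon X\to W_\eps$, where $X$ is the spectrum of a member of $\V(\D)$, such that $\pi f=\pi g$ and $f(y_0)\neq g(y_0)$ for some $y_0$.

Call $y\in X$ \emph{$k$-critical} if one of $f(y),g(y)$ is $\leq$ both points of level $k$, and the other is $\leq$ just one of them. The fibre $\pi^{-1}(k)$ consists of $s_k$, together with $t_k$ if $\eps_k=0$, and $t_{k-1}$ if $\eps_{k-1}=1$. If $f(y),g(y)$ are distinct points of this fibre, then $y$ is $k$-critical when one of them is $t_{k-1}$, and $(k+1)$-critical otherwise. In particular, $y_0$ is critical.

Let $y$ be $k$-critical, say with $g(y)\leq s_k,t_k$, and let $r$ be the unique point of level $k$ with $f(y)\leq r$.
\begin{itemize}
\item If $\eps_k=0$, choose $y',y''\geq y$ with $g(y')=s_k$ and $g(y'')=t_k$. Then $f(y')=f(y'')=r$, so $y'$ or $y''$ is $(k+1)$-critical.
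\item If $\eps_k=1$, then $f(y)\neq t_k$, because $\pi f(y)=\pi g(y)\leq k$. Every point strictly below $t_k$ is below $s_k$, so $r=s_k$. Choose $y'\geq y$ with $g(y')=t_k$. Then $f(y')\neq t_k$, so $y'$ is $(k+1)$-critical.
\end{itemize}
Thus, $\up y_0$ has a $k$-critical point $y$ for all large $k$. Take $k$ so large that $f(y_0)$ and $g(y_0)$ are below all of level $k$, and retain the above notation.

If $\eps$ has infinitely many zeros, we can arrange that $\eps_k=0$. Choose $u\geq y_0$ such that $f(u)$ is the point of level $k$ other than $r$. Then $y',y'',u$ form an antichain above $y_0$. But $W_\eps$ has no three-element antichain, so this contradicts Lemma~\ref{lem:system}.

If $\eps=111\dots$, then $g(y')=t_k$ and $f(y')=s_{k+1}$. Choose $u,v\geq y_0$ with $g(u)=s_k$ and $f(v)=t_{k+1}$. Then $u\neq v$, as $\pi g(u)\neq\pi f(v)$, and both are incomparable with $y'$. So $\{y_0,y',u,v\}$ is a tree in which one point is incomparable with two others. No such tree embeds in $W_\eps$, which again contradicts Lemma~\ref{lem:system}.
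\end{proof}

\begin{proposition}\label{prop:ladder}
If a variety $\cL$ of Brouwerian algebras has members with $\Lambda_n$-systems for every $n$, then some subvariety of\/ $\cL$ lacks the ES property.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:plait} and~\ref{lem:tree} and Proposition~\ref{prop:braid}, we may assume that some $\T_h$ is contained in no spectrum of a member of $\cL$. Let $\Gamma_k$ consist of two mutually incomparable copies of $\Lambda_k$ and a new least point.

\begin{claim}\label{cl:sub}
For some $k$, the subvariety of\/ $\cL$ consisting of the algebras with no $\Gamma_k$-system still has members with $\Lambda_n$-systems for every $n$.
\end{claim}

Suppose not. Then, for each $k$, there is an $n$ such that every member of $\cL$ with a $\Lambda_n$-system has a $\Gamma_k$-system. We show by induction on $h$ that, for some $n$, every member of $\cL$ with a $\Lambda_n$-system has $\T_h$ in its spectrum, which is a contradiction. The case $h=0$ is trivial. Let $k$ work for $h$, and let $\D\in\cL$ have a $\Gamma_k$-system, with zones $Z_p$. Choose $b\in\max Z_p$, where $p$ is the least point of $\Gamma_k$. For $i=0,1$, let $p_i$ and $q_i$ be the least and greatest points of the $i$th copy of $\Lambda_k$, and choose $b_i>b$ in $\max Z_{p_i}$. The segment $\D(b_i,Z_{q_i})$ has a $\Lambda_k$-system, so $\up b_i\cap Z_{q_i}$ contains a copy of $\T_h$. These two sets are mutually incomparable, because $b_i\notin Z_{q_{1-i}}$. Adding $b$, we get a copy of $\T_{h+1}$. This proves Claim~\ref{cl:sub}.

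We may now assume that no member of $\cL$ has a $\Gamma_k$-system. Consider the finite sequences of natural numbers, with the prefix order $\sqsubseteq$ and the lexicographic order $<$ (in which proper prefixes come first). Let $G=\{(\sigma,\tau):\sigma\sqsubseteq\tau\}$, and call $\tau$ the \emph{time} of $(\sigma,\tau)$. Put
\[
G_\sigma=\{(\kappa,\tau)\in G:\sigma\sqsubseteq\kappa\},\qquad V_\sigma=\{(\sigma,\tau):\sigma\sqsubseteq\tau\},
\]
so $G_\sigma$ is the disjoint union of $V_\sigma$ and the \emph{blocks} $G_{\sigma0},G_{\sigma1},\dots$. We order $G$ by the following rules, for every $\sigma$.
\begin{itemize}
\item $V_\sigma$ is a chain, ordered by time, and $G_{\sigma0}<G_{\sigma1}<\cdots$.
\item $(\sigma,\sigma)$ is below all of these blocks. If $\sigma i\sqsubseteq\tau$, then $(\sigma,\tau)$ is below all of $G_{\sigma j}$ for $j>i$, and is incomparable with all of $G_{\sigma j}$ for $j\leq i$.
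\end{itemize}
Time is strictly increasing on $G$. Each point $(\sigma,\tau)$ is below some point of any later time $\tau'$, namely $(\sigma,\tau')$ if $\sigma\sqsubseteq\tau'$, and $(\tau',\tau')$ otherwise. Each $G_\sigma$ is isomorphic to $G$ and contains every ladder.

Conversely, every finite subset of $G$ embeds in a ladder, by induction on the greatest length of a first coordinate. Indeed, list its points in $V_\emptyset$ and its non-empty intersections with the blocks $G_j$, in an order compatible with that of $G$, so that a point precedes a block iff it is below that block. Send the $i$th item to $v_i$ or into $L_i$, as appropriate.

By compactness, some $\D\in\cL$ has a $G$-system $(a_p)$, and we may assume that this generates $\D$. Let $b_\tau$ be the meet of the finitely many $a_p$ for which $p$ has time $\tau$. Then $\max[b_\tau]$ is the union of the corresponding sets $\max[a_p]$, and $[b_\tau]\ll[b_{\tau'}]$ when $\tau<\tau'$. So the elements $b_\tau$, together with $e$, form a totally ordered subalgebra $\B$. It is proper, because $\D$ is not a chain. We show that it is $\cL$-epic.

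Let $g,h\colon\D\to\E\in\cL$ agree on $B$. The families $(g(a_p))$ and $(h(a_p))$ satisfy (\ref{eq:system}). Their associated p-morphisms $f,f'$ have the same domain $M=\bigcup_\tau\max[g(b_\tau)]$, and $f(w),f'(w)$ always have the same time. As $[g(a_p)]=\dn f^{-1}(p)$, and similarly for $h$, it suffices to show that $f=f'$.

If not, then by symmetry some $w\in M$ has $f(w)=(\sigma,\tau)$ and $f'(w)=(\sigma',\tau)$, where $\sigma i\sqsubseteq\sigma'$ for some $i$. Let $\rho=\sigma(i+1)$. Choose $w_1,w_2>w$ in $M$ with
\[
f(w_1)=(\sigma,\rho)\quad\text{and}\quad f(w_2)=(\rho,\rho).
\]
The only point of time $\rho$ above $(\sigma',\tau)$ is $(\rho,\rho)$, so $f'(w_1)=(\rho,\rho)$. Fix a copy $\Lambda$ of $\Lambda_k$ in $G_\rho$, and let
\[
M_1=\{u\in M:u\geq w_1,\ f'(u)\in\Lambda\},\qquad M_2=\{u\in M:u\geq w_2,\ f(u)\in\Lambda\}.
\]
Both sets have $\Lambda$ as a p-morphic image. If $u\in M_1$, then $f(u)\geq(\sigma,\rho)$, and the time of $f(u)$ extends $\rho$. Hence $f(u)$ belongs to $V_\sigma$ and is incomparable with all of $G_\rho$. So $M_1$ and $M_2$ are mutually incomparable, and $\{w\}\cup M_1\cup M_2$ has $\Gamma_k$ as a p-morphic image. By Lemma~\ref{lem:system}, $\E$ has a $\Gamma_k$-system, a contradiction.
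\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, concluded]
Suppose that (ii) fails. Then $\K^-$ has braid algebras of every length, or it has $\Lambda_n$-systems for every $n$. Let $d$ be as in Definition~\ref{def:tame}, and write $\A_0$ for the smallest subalgebra of $\A$.

Let $\mathsf M$ be the class of Brouwerian algebras of the form $\{a\in A^-:o_d\leq a\}$, where $\A\in\K_{FSI}$ and $o_0,\dots,o_d\in A^-$ are such that
\begin{equation}\label{eq:o}
[o_d]\ll\dots\ll[o_0],\qquad\text{and}\qquad c\leq o_0\ \text{ for all }c\in A_0^-\setminus\{e\}.
\end{equation}
These conditions persist in ultraproducts and in FSI quotients. By J\'onsson's Theorem and (E3), every FSI member of $\V(\mathsf M)$ therefore embeds in a member of $\mathsf M$.

We show first that $\V(\mathsf M)$ inherits the braids or the ladders. Fix $n$. There are $\A\in\K$ and non-empty zones $O_0\ll\dots\ll O_{(d+1)^2}$ such that, whenever $b\in O_i$ and $i<(d+1)^2$, the segment $\A^-(b,O_{i+1})$ generates a variety containing a braid algebra of length $n$, or has a $\Lambda_n$-system, as the case may be. In the first case, map the spectrum onto a long braid, and let $O_i$ be the pre-image of $0$ and the first $i(n+1)$ levels. In the second, take a $\Lambda_N$-system with $N$ large, and let $O_i$ be the zone of the greatest point of the block $L_{i+1}$.

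Start with any $b\in O_0$. If $b\in O_i$ and $x\cap A_0$ is not constant for $x\in\up b\cap O_{i+d+1}$, replace $b$ by a point of that set at which $x\cap A_0$ is larger, and $i$ by $i+d+1$. By (T1), applied to the quotient by the initial point, this can happen at most $d$ times. When it stops, the zones $O_{i+d+1},\dots,O_{i+1}$ induce elements $o_0,\dots,o_d$ of $\A/b$ that satisfy (\ref{eq:o}). So $\A^-(b,O_{i+1})\in\mathsf M$, as required.

By Propositions~\ref{prop:braid} and~\ref{prop:ladder} and Theorem~\ref{thm:cam}, some FSI algebra $\D\in\V(\mathsf M)$ has a proper $\V(\D)$-epic subalgebra $\C$. We may assume that $D\subseteq\{a\in A^-:o_d\leq a\}$, with $\A$ as in (\ref{eq:o}). Points of $[o_d]$ have depth greater than $d$, so $D\subseteq\Delta_d(\A)$. For $a\in D$ and $c\in A_0^-\setminus\{e\}$, we have $c\leq a$ and $a\to^-c=c$, by (\ref{eq:o}). Hence $A_0^-\cap D=\{e\}$, and the sets $A_0^-\cup D$ and $A_0^-\cup C$ are subuniverses of $\A^-$. By (T2), they are the negative cones of $\A'=\Sg D$ and $\B'=\Sg C$. Thus $\B'$ is a proper subalgebra of $\A'$.

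If $A_0^-=\{e\}$, let $t(u)=u\wedge e$. Otherwise, $A_0^-\setminus\{e\}$ has a greatest element $c$, because $\A_0$ is FSI and of finite depth (so the least point of its spectrum is isolated). Regard $c$ as a constant term, and let
\[
t(u)=(u\wedge e)\vee((u\wedge e)\to^-c).
\]
In any $\E\in\K$, the set $t[E]$ is a filter, and hence a subalgebra, of $\E^-$. It is $E^-$ in the first case, and $\{a\in E^-:c\leq a,\ a\to^-c=c\}$ in the second. Also, $t[A']=D$. So the identities of $\D$, with each variable $u$ replaced by $t(u)$, hold in $\A'$, whence $t[E]\in\V(\D)$ for all $\E\in\V(\A')$.

Two homomorphisms $\A'\to\E\in\V(\A')$ that agree on $B'$ restrict to homomorphisms $\D\to t[E]$ that agree on $C$. They therefore agree on $D$, and are equal. Thus the subvariety $\V(\A')$ of $\K$ lacks the ES property, and (i) fails.
\end{proof}

\section{Further Examples and Applications}

\subsection{Brouwerian and Heyting algebras}

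By Jankov's Lemma \cite{Jan63}, if $\B$ is a finite subdirectly irreducible Brouwerian algebra, then the algebras $\D$ with $\B\notin\mathbb{SH}(\D)$ form a variety, defined by one identity. Let $\cH_n$ be the variety defined by these identities for the $2^{n-1}$ braid algebras of length $n$, together with the identity of Lemma~\ref{lem:system}(ii) for $\Lambda_n$. Then $\cH_n\subseteq\cH_{n+1}$, and condition (ii) of Theorem~\ref{thm:main} says that $\K^-\subseteq\cH_n$ for some $n$.

\begin{corollary}\label{cor:heyting}
A variety of Brouwerian or Heyting algebras has the hereditary ES property iff it satisfies the axioms of some $\cH_n$. Consequently, among such varieties,
\begin{enumerate}
\item the hereditary ES property is preserved by finite joins;
\item the finite equational bases that define a variety with the hereditary ES property form a recursively enumerable set;
\item every variety without the ES property contains a minimal variety without it.
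\end{enumerate}
\end{corollary}

\begin{proof}
Only (iii) needs comment. If the intersection of a chain of varieties satisfies the finitely many axioms of $\cH_n$, then so does a member of the chain, by compactness. Zorn's Lemma therefore gives a minimal subvariety without the hereditary ES property. This variety lacks the ES property, while its proper subvarieties have it.
\end{proof}

By \cite{BH06}, it follows that all axiomatic extensions of an intermediate logic have the infinite Beth property iff the logic proves the axioms of some $\cH_n$.

\subsection{Varieties of infinite depth}

Finite depth forbids long chains. It is enough to forbid long chains of two-element antichains. Let $\Theta_n$ be the ordinal sum of a least point and $n$ such antichains.

\begin{corollary}
Let $\K$ be a tame variety of S[I]RLs with negatively generated FSI members. If, for some $n$, no member of\/ $\K^-$ has a $\Theta_n$-system, then $\K$ has the hereditary ES property.
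\end{corollary}

\begin{proof}
The poset $\Theta_n$ is a p-morphic image of $\T_n$. It embeds in $\Lambda_{n+2}$, and in the set of coordinates of any weave of length $2n+1$. Apply Lemma~\ref{lem:system} and Theorem~\ref{thm:main}.
\end{proof}

The case $n=2$ already covers the variety of Heyting algebras generated by the up-set algebras of all finite trees whose non-maximal points form a chain. This variety has infinite depth and infinite width.

\subsection{Hypotheses of the main theorem}

Negative generation cannot be dropped, even in finite depth \cite[Section~10]{MRW}.

Neither half of condition (ii) can be dropped. Braids have no three-element antichain, so by Lemma~\ref{lem:system}, the variety generated by the braid algebras has no $\Lambda_3$-system. On the other hand, the variety generated by the up-set algebras of the ladders contains no braid algebra of length $4$. To see this, consider the posets built from single points by the ladder construction, allowing any number of unequal blocks and allowing the chain $V=\{v_1,v_2,\dots\}$ to be omitted. They have least elements, and the class is closed under principal up-sets. A p-morphism onto a braid yields a plait, by taking pre-images of the sets $\dn s_i$ and $\dn t_i$. So, by Jankov's Lemma, it suffices to show that none of these posets carries a plait of length $4$.

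If neither member of a fork is inside $V$, then both have the same highest block $L_i$, and they cannot both contain $v_{i+1}$. The maximal points of their intersection therefore lie in $L_i$. In a plait of length $4$, both members of $\Phi_4$ are inside $S_2$, so $S_2\not\subseteq V$. Hence $\max S_1$ and $\max S_2$ lie in one block $L_i$. The members of $\Phi_3$ and $\Phi_4$ are inside $S_1$, and a subset of $S_1$ that misses $L_i$ lies below $L_i$, so all four forks have both members meeting $L_i$. Their intersections with $L_i$ form a plait of length $4$ there, and induction completes the argument.

Finally, tameness cannot be dropped, since the next variety satisfies condition (iii) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sharp}
There is a variety of SIRLs without the ES property whose FSI members are negatively generated and have totally ordered negative cones.
\end{theorem}

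\begin{proof}
Let $\Pi$ be the set of positive integers, with $i$ strictly below $j$ iff $i\leq j-2$. Its lattice $M$ of down-sets consists of the sets $I_n=\{1,\dots,n\}$ for $n\geq0$, the sets $\dn n$, and $I_\infty=\Pi$. Let $H$ be the chain $a_0>a_1>\dots>a_\infty$. The rule $a_nq=\dn(q\setminus I_n)$ defines an action of the monoid $\langle H;\wedge,a_0\rangle$ on $M$ that preserves all joins in each argument. So the lattice $H\times M$ is an SRL, with $e=(a_0,\emptyset)$ and
\begin{align*}
(a,q)\cdot(b,r)&=(a\wedge b,\ ar\cup bq),\\
(a,q)\to(b,r)&=((a\to b)\wedge(q\Rightarrow r),\ a\Rightarrow r).
\end{align*}
Here $q\Rightarrow r$ is the greatest $c\in H$ with $cq\subseteq r$, and $a\Rightarrow r$ is the greatest $s\in M$ with $as\subseteq r$. Deleting $(a_\infty,\Pi)$ leaves a subalgebra $\bL$. (For the residual, note that $a\Rightarrow r=\Pi$ only if $a=a_\infty$ or $r=\Pi$.) The elements $(a_i,I_j)$ of $L$ with $i,j$ even or infinite form a proper subalgebra $\bL_0$.

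Identify $a\in H$ with $(a,\emptyset)$, so $L^-=H$. Put $k=a_\infty$, and write $x^*=x\to k$ and $x^-=x\wedge e$. Then $a_n^*=(a_\infty,I_n)$ for finite $n$, and $k^*=(a_0,\Pi)$. Let $\theta(x)=((x\to e)^-)^*$. Then $\bL$ satisfies
\begin{equation}\label{eq:gen}
x=x^-\vee\big((\theta(x)\to x)^-\cdot\theta(x)\big).
\end{equation}
Indeed, let $x=(a,q)$. If $q$ is $I_n$ or $\dn n\neq I_n$, with $n$ finite, then $\theta(x)=(a_\infty,I_n)$, and $(\theta(x)\to x)^-$ is $a_0$ or $a_{n-1}$, respectively. If $q=\Pi$, then $\theta(x)=(a_0,\Pi)$ and $(\theta(x)\to x)^-=a\neq a_\infty$.

Next, let $\varphi(x,y)=(((y\cdot x^*)\wedge y^*)^*)^-$. For $1\leq j<n\leq\infty$, the set $a_jI_n\cap I_j$ is $I_{j-1}$ if $n=j+1$, and is $I_j$ otherwise. Hence $\varphi(a_{j+1},a_j)=a_{j-1}$, and
\begin{equation}\label{eq:cover}
\text{for $x,y,z\in[k,e]$, either $y\leq x$ or $z\leq y$ or $\varphi(x,y)\leq z$.}
\end{equation}

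We make $k$ a constant by re-ordering Meyer's reflection of $\bL$ (see \cite{Mey73} and \cite[Section~9]{MRW}). The reflection has universe $A=L\cup L'\cup\{\bot,\top\}$, where $L'=\{a':a\in L\}$ is a disjoint copy of $L$. Its involution exchanges $a$ with $a'$, and $\bot$ with $\top$. Its commutative monoid extends that of $\bL$, with $ab'=(a\to b)'$ and $a'b'=\top$, while $x\bot=\bot$, and $x\top=\top$ for $x\neq\bot$. Keep these operations, but define
\[
x\leq y\iff x\cdot\neg y\in\{\bot,k\}\cup\{b':e\leq b\in L\}.
\]
Then $\bot,\top$ are bounds, $L$ keeps its order, $L'$ is ordered dually, $a\leq b'$ iff $ab=k$, and $a'\nleq b$. This is a lattice order extending the lattice $L$, with $a\vee b'=(b\wedge a^*)'$. By associativity, $\neg(x\cdot\neg y)$ is a residual. We obtain an SIRL $\A$, with negative cone $H\cup\{\bot\}$, that has $\bL$ as a subreduct. In it, $k=e\wedge\neg e$ and $\top=(\neg e)^2$ are values of constant terms.

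Let $\K=\V(\A)$. The following properties of $\A$ are expressed by positive universal sentences: the negative cone is a chain; (\ref{eq:cover}) holds; and, for each $x\notin\{\bot,\top\}$, either $x$ or $\neg x$ satisfies (\ref{eq:gen}). By J\'onsson's Theorem, they hold throughout $\K_{FSI}$. The last one implies negative generation.

The proper subalgebra $B=L_0\cup L_0'\cup\{\bot,\top\}$ of $\A$ is $\K$-epic. Indeed, let $g,h\colon\A\to\E\in\K_{FSI}$ agree on $B$. Let $j\geq2$ be even, and put $y=g(a_j)=h(a_j)$. If $y=e$, then $g(a_{j-1})=e=h(a_{j-1})$. Otherwise $y\nleq g(a_{j+1})$ and $h(a_{j-1})\nleq y$, because $a_i\to^-a_{i+1}=a_{i+1}$ for all $i$. By (\ref{eq:cover}),
\[
g(a_{j-1})=\varphi(g(a_{j+1}),y)\leq h(a_{j-1}),
\]
and the reverse inequality follows by symmetry. So $g$ and $h$ agree on $A^-$, which generates $\A$.
\end{proof}

A variety of Brouwerian algebras of infinite depth contains all finite chains, by Lemma~\ref{lem:system}(i), and hence all chains. Theorems~\ref{thm:main} and~\ref{thm:sharp} therefore give a converse to the theorem of \cite{MRW}.

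\begin{corollary}
A variety $\cL$ of Brouwerian algebras has finite depth iff the ES property holds in every variety $\K$ of S[I]RLs such that $\K^-\subseteq\cL$ and the FSI members of\/ $\K$ are negatively generated.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BMR17} G. Bezhanishvili, T. Moraschini, J.G. Raftery, \emph{Epimorphisms in varieties of residuated structures}, J. Algebra 492 (2017), 185--211.

\bibitem{BH06} W.J. Blok, E. Hoogland, \emph{The Beth property in algebraic logic}, Studia Logica 83 (2006), 49--90.

\bibitem{Cam18} M.A. Campercholi, \emph{Dominions and primitive positive functions}, J. Symbolic Logic 83 (2018), 40--54.

\bibitem{CKM} L. Carai, M. Kurtzhals, T. Moraschini, \emph{Epimorphisms between finitely generated algebras}, arXiv:2402.14745.

\bibitem{CZ97} A. Chagrov, M. Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.

\bibitem{Esa19} L. Esakia, \emph{Heyting Algebras: Duality Theory}, Springer, 2019.

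\bibitem{Jan63} V.A. Jankov, \emph{The relationship between deducibility in the intuitionistic propositional calculus and finite implicational structures}, Soviet Math. Dokl. 4 (1963), 1203--1204.

\bibitem{Jon67} B. J\'onsson, \emph{Algebras whose congruence lattices are distributive}, Math. Scand. 21 (1967), 110--121.

\bibitem{Mey73} R.K. Meyer, \emph{On conserving positive logics}, Notre Dame J. Formal Logic 14 (1973), 224--236.

\bibitem{MRW} T. Moraschini, J.G. Raftery, J.J. Wannenburg, \emph{Epimorphisms in varieties of subidempotent residuated structures}, Algebra Universalis 82 (2021). Section numbers refer to the arXiv version.

\bibitem{MW} T. Moraschini, J.J. Wannenburg, \emph{Epimorphism surjectivity in varieties of Heyting algebras}, Ann. Pure Appl. Logic 171 (2020), 102824.

\bibitem{WR} J.J. Wannenburg, J.G. Raftery, \emph{Semilinear De Morgan monoids and epimorphisms}, Algebra Universalis 85 (2024).

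\end{thebibliography}

\end{document}
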